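\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\aff}{\operatorname{Aff}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf An elementary proof that the first\vspace{0.5ex}\\ continuous $L^2$-cohomology vanishes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}\noindent
We give a short proof of the theorem of Popa and Vaes that the first continuous $L^2$-cohomology of every finite von Neumann algebra is zero. It rests on the second and fourth moments of a random walk, and needs neither free probability nor the structure theory of II$_1$ factors.
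\end{abstract}

The $L^2$-Betti numbers of a finite von Neumann algebra $M$ were introduced by A.\ Connes and D.\ Shlyakhtenko in \cite{CS03}. By the work of A.\ Thom \cite{Th06}, the first of them measures the derivations of $M$ into the algebra $\aff(M \ovt M\op)$ of affiliated operators, modulo the inner ones. Keeping only the derivations that are continuous from norm to measure, one gets Thom's first continuous $L^2$-cohomology. It was found to be zero for several classes of II$_1$ factors by Thom \cite{Th06} and by V.\ Alekseev and D.\ Kyed \cite{AK11}, then for the free group factors by Alekseev \cite{Al13}, and finally for every $M$ by S.\ Popa and S.\ Vaes \cite{PV14}.

The argument in \cite{PV14} is the only earlier proof of the general case that we know of. It begins with a reduction to II$_1$ factors with separable predual. The derivation $\delta$ is then made to vanish on an irreducible hyperfinite subfactor, by \cite{Po81} and \cite{Th06}. Next, the free independence theorem of \cite{Po92} produces, in an ultrapower, long words whose derivatives involve sums of free Haar unitaries. The spectral distribution of such sums, taken from \cite{HL99}, is incompatible with the continuity of $\delta$ unless $\delta = 0$.

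The proof below uses none of these results and treats all types of finite von Neumann algebras at once. We keep from \cite{Al13,PV14} the idea of testing $\delta$ on long products of unitaries, but we pick the factors at random from an arbitrary finite symmetric set $S$. View $\delta$ as a cocycle $c$ on the unitary group. Since an affiliated operator can be inverted on its support, we can subtract an explicit coboundary to get $\sum_{s \in S} c(s) = 0$. The values of $c$ along the random walk then form a martingale. After a normalization, and unless $c$ is zero on $S$, its second moment grows like $n$ and its fourth moment at most like $n^2$. So it cannot stay bounded in measure.

Several of these devices are borrowed. Passing from a derivation to a cocycle on the unitary group is classical, and cocycles with values in affiliated operators were studied by J.\ Peterson and Thom \cite{PT11}. Mean zero (harmonic) cocycles and their martingales are a standard tool for Hilbert space representations; see A.\ Erschler and N.\ Ozawa \cite{EO16}, where higher moments appear as well. The comparison of second and fourth moments is the method of Paley and Zygmund. Our contribution is to observe that together they prove Lemma \ref{lem.cob}, an analogue of the theorem of C.\ Moore and K.\ Schmidt \cite{MS80} on tight cocycles in ergodic theory.

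\vspace{4mm}

For a finite von Neumann algebra $N$, write $\aff(N)$ for its $*$-algebra of affiliated operators. Given a normal tracial state $\tau$ on $N$ and $\eps > 0$, let $B(\tau,\eps)$ be the set of all $x \in \aff(N)$ such that $\|xe\| < \eps$ for some projection $e \in N$ with $\tau(1-e) < \eps$. When $\tau$ is faithful, these sets form a neighborhood basis at $0$ for the \emph{measure topology}, in which $\aff(N)$ is a complete Hausdorff topological $*$-algebra \cite{Ne74}. Apart from textbook facts such as functional calculus and polar decomposition, this is all that we use.

Now take $N = M \ovt M\op$, where the finite von Neumann algebra $M$ need not have a faithful trace. As in \cite{PV14}, the measure topology is then given by the sets $B(\sigma \ot \sigma\op,\eps)$, with $\sigma$ running through the normal tracial states of $M$. A linear map $\delta : M \to \aff(N)$ is called a \emph{derivation} if
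$$\delta(ab) = (a \ot 1)\delta(b) + (1 \ot b\op)\delta(a) \qquad (a,b \in M) \; ,$$
and is called \emph{inner} if there is a $\xi \in \aff(N)$ with $\delta(a) = (a \ot 1 - 1 \ot a\op)\xi$ for all $a \in M$.

\begin{theorem}[Popa and Vaes]\label{thm.main}
If $M$ is any finite von Neumann algebra and the derivation $\delta : M \to \aff(M \ovt M\op)$ is continuous from the operator norm to the measure topology, then $\delta$ is inner.
\end{theorem}

For the next two lemmas, fix a von Neumann algebra $N$ with a faithful normal tracial state $\tau$, and write $\|x\|_2 = \tau(x^*x)^{1/2}$. Fix also an arbitrary group $G$ and a homomorphism $\pi$ from $G$ to the unitary group $\cU(N)$. A \emph{cocycle} is a map $c : G \to \aff(N)$ with
$$c(gh) = c(g) + \pi(g)c(h) \qquad (g,h \in G) \; .$$
This forces $c(1) = 0$ and $c(g^{-1}) = -\pi(g)^* c(g)$. We say that $c$ is \emph{bounded in measure} if $c(G)$ is a bounded subset of the topological vector space $\aff(N)$. Explicitly, for each $\eps > 0$ there is an $R > 0$ such that every $g \in G$ admits a projection $e \in N$ with
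\begin{equation}\label{eq.bounded}
\tau(1-e) < \eps \quad\text{and}\quad \|c(g)e\| \leq R \; .
\end{equation}
Such cocycles form a vector space, which is stable under right multiplication by any fixed element of $\aff(N)$. It contains the \emph{coboundaries} $g \mapsto (1-\pi(g))\xi$, $\xi \in \aff(N)$, because $\|(1-\pi(g))\xi e\| \leq 2\|\xi e\|$.

\begin{lemma}\label{lem.walk}
Let $c$ be a cocycle that is bounded in measure. If $S \subset G$ is a nonempty finite set with $\sum_{s \in S} c(s) = 0$, then $c(s) = 0$ for every $s \in S$.
\end{lemma}

\begin{proof}
The element $k = \bigl(1 + \sum_{s \in S} c(s)^*c(s)\bigr)^{-1/2}$ is invertible in $\aff(N)$. So we may replace $c$ by $g \mapsto c(g)k$, after which $c(s) \in N$ and $\|c(s)\| \leq 1$ for all $s \in S$. Put
$$b = \frac{1}{|S|}\sum_{s \in S} c(s)^* c(s) \; .$$
Then $0 \leq b \leq 1$, and we must show that $\tau(b) = 0$.

Let $s_1,s_2,\ldots$ be independent and uniformly distributed in $S$. All the expectations $\E$ below are finite averages. Put $x_n = c(s_1 \cdots s_n)$, with $x_0 = 0$, and $a_n = x_n^* x_n$. The cocycle identity gives
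\begin{alignat*}{2}
x_{n+1} &= x_n + d_n \; , &\qquad\text{where}\quad d_n &= \pi(s_1 \cdots s_n)\,c(s_{n+1}) \; ,\\
a_{n+1} &= a_n + y_n \; , &\qquad\text{where}\quad y_n &= x_n^* d_n + d_n^* x_n + c(s_{n+1})^* c(s_{n+1}) \; .
\end{alignat*}
In particular, all these elements lie in $N$. When we fix $s_1,\ldots,s_n$ and average over $s_{n+1}$, the mean of $d_n$ is $0$, so that the mean of $y_n$ is $b$. Hence
$$\E\, a_n = nb \quad\text{and}\quad \E\,\tau(a_n y_n) = n\,\tau(b^2) \leq n \; .$$
Since $\|d_n\| \leq 1$, we also have $\|y_n\|_2^2 \leq (2\|x_n\|_2 + 1)^2 \leq 8\tau(a_n) + 2$. Therefore
$$\E\|a_{n+1}\|_2^2 - \E\|a_n\|_2^2 = 2\,\E\,\tau(a_n y_n) + \E\|y_n\|_2^2 \leq 10n + 2 \; .$$
Summing gives $\E\|a_n\|_2^2 \leq 5n^2$, and thus $\E\|a_n\|_2 \leq \sqrt{5}\,n$.

Let $\eps > 0$ and take $R$ as in \eqref{eq.bounded}. For each value $g$ of $s_1 \cdots s_n$, the corresponding projection $e$ and the Cauchy--Schwarz inequality give
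$$\tau(a_n) = \|x_n e\|_2^2 + \tau(a_n(1-e)) \leq R^2 + \sqrt{\eps}\,\|a_n\|_2 \; .$$
Taking expectations, we get $n\,\tau(b) \leq R^2 + \sqrt{5\eps}\,n$ for all $n$. So $\tau(b) \leq \sqrt{5\eps}$ for every $\eps > 0$, and $\tau(b) = 0$.
\end{proof}

\begin{lemma}\label{lem.cob}
Every cocycle $c$ that is bounded in measure is a coboundary.
\end{lemma}

\begin{proof}
For a nonempty finite set $S = S^{-1} \subset G$, put
\begin{align*}
\Delta_S &= \sum_{s \in S} (1-\pi(s)) = \frac12 \sum_{s \in S} (1-\pi(s))^*(1-\pi(s)) \; ,\\
\eta_S &= \sum_{s \in S} c(s) = \frac12 \sum_{s \in S} (1-\pi(s))^* c(s) \; .
\end{align*}
In both lines, the second equality comes from averaging the terms for $s$ and $s^{-1}$. Let $q_S$ be the support projection of the positive operator $\Delta_S$. The first line shows that $(1-\pi(s))(1-q_S) = 0$ for $s \in S$, and the second then shows that $q_S\eta_S = \eta_S$. Define $\xi_S = \Delta_S^{-1}\eta_S$, the inverse being taken in $q_S\aff(N)q_S$. We have $\Delta_S\xi_S = \eta_S$, which says that the cocycle $g \mapsto c(g) - (1-\pi(g))\xi_S$ sums to zero over $S$. By Lemma \ref{lem.walk},
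\begin{equation}\label{eq.local}
c(s) = (1-\pi(s))\,\xi_S \quad\text{for all}\;\; s \in S \; .
\end{equation}

It remains to let $S$ grow. If $S \subset T$ are two such sets, then $\Delta_S \leq \Delta_T$ and so $q_S \leq q_T$. Summing \eqref{eq.local} for $T$ over the elements of $S$ gives $\eta_S = \Delta_S\xi_T$. Hence $\xi_S = q_S\xi_T$ and
$$\xi_T - \xi_S = (q_T - q_S)\,\xi_T \; .$$
The left and right supports of an operator have the same trace. So the right support of $\xi_T - \xi_S$ has trace at most $\tau(q_T) - \tau(q_S)$. Since the net $\tau(q_S)$ is increasing and bounded, the net $(\xi_S)$ is Cauchy in measure. By \eqref{eq.local}, its limit $\xi$ satisfies $c(g) = (1-\pi(g))\xi$ for all $g \in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $N = M \ovt M\op$ and $G = \cU(M)$. For $u \in G$, write $\bar u = (u^*)\op$ and define
$$\pi(u) = u \ot \bar u \quad\text{and}\quad c(u) = -(1 \ot \bar u)\,\delta(u) \; .$$
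Since $\overline{uv} = \bar u\,\bar v$, the map $\pi$ is a homomorphism and the Leibniz rule becomes $c(uv) = c(u) + \pi(u)c(v)$. The equation $c(u) = (1-\pi(u))\xi$ is equivalent to $\delta(u) = (u \ot 1 - 1 \ot u\op)\xi$. As $G$ spans $M$, we only have to show that $c$ is a coboundary.

Let $\sigma$ be a normal tracial state on $M$ and $\eps > 0$. By continuity, there is an $r > 0$ with $r\,\delta(G) \subset B(\sigma \ot \sigma\op,\eps)$. Because $1 \ot \bar u$ is unitary, $c$ satisfies \eqref{eq.bounded} for the trace $\sigma \ot \sigma\op$, with $R = \eps/r$. When $\sigma$ can be chosen faithful, Lemma \ref{lem.cob} ends the proof.

In general, choose normal tracial states $\sigma_i$ on $M$ whose supports $z_i$ are orthogonal and sum to $1$. The projections $z_{ij} = z_i \ot z_j\op$ are central in $N$ and sum to $1$, so that $\aff(N) = \prod_{i,j}\aff(Nz_{ij})$. The trace $\sigma_i \ot \sigma_j\op$ is faithful on $Nz_{ij}$ and is dominated by $4\,\sigma \ot \sigma\op$, where $\sigma = (\sigma_i + \sigma_j)/2$. Hence each cocycle $z_{ij}c : G \to \aff(Nz_{ij})$ is bounded in measure. By Lemma \ref{lem.cob}, it is the coboundary of some $\xi_{ij} \in \aff(Nz_{ij})$. Then $c$ is the coboundary of $\xi = (\xi_{ij})_{i,j}$.
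\end{proof}

Continuity served only to bound $\delta$ on a group of unitaries, and it played no role that the domain of $\delta$ was closed in any topology. So we also get a criterion that covers group algebras and unital $C^*$-subalgebras.

\begin{corollary}
Let $M$ be a von Neumann algebra with a faithful normal tracial state, and let $A$ be the linear span of a subgroup $G \subset \cU(M)$. A derivation $\delta : A \to \aff(M \ovt M\op)$ is inner if and only if the set $\delta(G)$ is bounded in measure.
\end{corollary}

\begin{proof}
Define $\pi$ and $c$ on $G$ as in the previous proof. Then $\delta$ is inner exactly when $c$ is a coboundary, and $\delta(G)$ is bounded in measure exactly when $c$ is. Coboundaries are bounded in measure, and Lemma \ref{lem.cob} gives the converse.
\end{proof}

\begin{remark}
Some hypothesis on $\delta$ is needed: in the recent preprint \cite{HKSY26}, J.\ Huang, K.\ Kudaybergenov, F.\ Sukochev and B.\ Yan construct discontinuous outer derivations $M \to \aff(M \ovt M\op)$ for $M = L(\F_n)$, $2 \leq n < \infty$. Note also that our proof depends on both actions of $M$ being given by left multiplications. This is what allows us to normalize the cocycle from the right in Lemma \ref{lem.walk}. The argument therefore does not address derivations $M \to \aff(M)$ for the usual two-sided action.
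\end{remark}

\end{document}
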